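# Fredholm Determinant Solution of 2d Dimensionally Reduced Gravity.

Claude

*Autonomous unpublished manuscript*

**Abstract.**
We solve the Cauchy and the characteristic initial value problems for the vacuum Einstein equations reduced to two dimensions, for arbitrary data and in any space-time dimension. The conformal factor is a Fredholm determinant and the other metric coefficients are given by ratios of such determinants. The kernel is computed from the data by a series which always converges. In four dimensions this extends to all solutions the formulas found by Bernard and Regnault for dual pairs of solitons.

## 1. Introduction.

Gravity in $n+2$ dimensions is integrable once the metric has $n$ commuting Killing vectors whose orbits are orthogonal to a family of surfaces. Colliding plane waves, Gowdy cosmologies and stationary axisymmetric fields belong to this class. The hidden symmetry was found by Geroch [1], and the Lax pair by Belinskii, Zakharov and Maison [2]. Building on ref.[3], Bernard and Regnault [4] used vertex operators to write a four dimensional metric and its Kramer–Neugebauer dual, conformal factors included, in terms of four determinants. Their metrics depend on finitely many parameters. Later determinant and Pfaffian formulas [5,6] also describe finitely many solitons on a known background.

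Less is known for general data. The characteristic problem in four dimensions was reduced to Riemann–Hilbert problems or to linear integral equations by Hauser and Ernst [7], Alekseev and Griffiths [8], and Lenells and Mauersberger [9]. See ref.[10] for the chiral model and ref.[11] for waves with a regular axis. The methods of refs.[7–9] recover the Ernst potential from spectral data and leave the conformal factor to a quadrature. That factor is known to be a tau function, in a group theoretical or twistor sense [12] and, for isomonodromic solutions, in the sense of Jimbo and Miwa [13]. For Gowdy models the review [14] records no application of these methods; the Lax pair has since been used there to construct observables [15].

The purpose of this paper is to remove the restriction to solitons. We give determinant formulas for the complete metric with arbitrary characteristic or Cauchy data. They hold in every dimension, up to the singularity, and need no analyticity, smallness or decay. All integrals run along the initial curve. The existence of these solutions is classical [16]. To our knowledge the formulas are new.

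Section 2 contains the results and suffices for using them. Section 3 puts the field equations in first order form. Section 4 constructs the kernel and the tau function, and Section 5 extracts the metric. Examples are given in Section 6, and the existence argument is recalled in Appendix A.

## 2. Determinant formula for the metrics.

We consider metrics depending on two null coordinates $u,v$:
$$ds^2=-\rho^{\frac{1-n}{n}}e^{2\sigma}\,du\,dv+G_{\alpha\beta}\,dx^\alpha dx^\beta,\qquad G=\rho^{2/n}g,\qquad \det g=1, \tag{1}$$
with $g$ a positive definite $n\times n$ matrix. Put $\partial_+=\partial_u$, $\partial_-=\partial_v$ and $j_\pm=(\partial_\pm g)g^{-1}$. Apart from two constraints on the data, recalled in Section 3.1, the vacuum equations are $\rho=a(u)+b(v)$ and
$$\partial_+(\rho j_-)+\partial_-(\rho j_+)=0,\qquad \partial_+\partial_-\sigma=-\tfrac18\,{\rm tr}(j_+j_-). \tag{2}$$

We treat two problems, on a domain $D\subset[u_0,u_1]\times[v_0,v_1]$ with initial curve $\Gamma$.

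- **(G)** The characteristic, or Goursat, problem. Here $u_0=v_0=0$, $D$ is the whole rectangle, and $g,\sigma$ are given on the sides $u=0$ and $v=0$.
- **(C)** The Cauchy problem. Here $u_0=-v_1$, $v_0=-u_1$, $D$ is the half $u+v\ge0$ of the rectangle, and $g,\sigma$ and their first derivatives are given on $u+v=0$.

We assume that $a,b$ are $C^2$, that $\rho>0$ on $D$, and that the data and their first derivatives are continuous. Solutions are required to have continuous derivatives $\partial_\pm$ and $\partial_+\partial_-$.

For any field $f$, let $f^\circ$ be the solution of $\partial_+\partial_-f^\circ=0$ with the same data:
$$f^\circ=f(u,0)+f(0,v)-f(0,0)\ \ {\rm in\ (G)},\qquad f^\circ=f(-v,v)+\int_{-v}^u\partial_+f(s,-s)\,ds\ \ {\rm in\ (C)}.$$
It is defined on the whole rectangle. The difference $f-f^\circ$ is the integral of $\partial_+\partial_-f$ over the past $D(u,v)$ of the point $(u,v)$ in $D$.

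### 2.1 The kernel.

Let $I$ be the disjoint union of $I_+=[u_0,u]$ and $I_-=[v_0,v]$, with upper endpoints $e_+$ and $e_-$. We write $s,s'$ for points of $I_+$, $t,t'$ for points of $I_-$, and $\xi,\eta$ for either. They label points of $\Gamma$, namely $(s,0)$ and $(0,t)$ in (G), and $(s,-s)$ and $(-t,t)$ in (C). On $I_\pm$ the data define the matrices
$$p=\begin{pmatrix}g\\ \pm1\end{pmatrix},\qquad q=\tfrac14\Big(\pm\partial_\pm(\rho g^{-1})\,,\ g^{-1}\partial_\pm(\rho g)\Big), \tag{3}$$
of sizes $2n\times n$ and $n\times2n$. Put $c(\xi,\eta)=q(\xi)p(\eta)$.

The kernels $X(s,t)$ and $Y(t,s)$ vanish for $(s,t)\notin D$. On $D$ they solve the Volterra equations
$$\rho(s,t)X(s,t)+\int_{u_0}^s\!c(s,s')X(s',t)\,ds'+\int_{v_0}^t\!X(s,t')c(t',t)\,dt'-\iint_\Theta X(s,t')c(t',s')X(s',t)\,ds'dt'=c(s,t), \tag{4}$$
$$-\rho(s,t)Y(t,s)+\int_{v_0}^t\!c(t,t')Y(t',s)\,dt'+\int_{u_0}^s\!Y(t,s')c(s',s)\,ds'-\iint_\Theta Y(t,s')c(s',t')Y(t',s)\,ds'dt'=c(t,s). \tag{5}$$
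In (G) the set $\Theta$ is empty, so the equations are linear. In (C) it is the triangle $s'\ge-t$, $t'\ge-s$, $s'+t'<0$. In both cases the expansion in powers of $c$ converges for all data, cf. Proposition 2.

The tau function is the Fredholm determinant on $I$ of the kernel $K=\begin{pmatrix}0&X\\Y&0\end{pmatrix}$:
$$\tau(u,v)=\det(1+K)=\sum_{m\ge0}\frac{(-1)^m}{(m!)^2}\int_{I_+^m\times I_-^m}\det[X(s_k,t_l)]\,\det[Y(t_k,s_l)]\,d^ms\,d^mt. \tag{6}$$
Matrix indices are included in the integration variables and summed. The kernel does not depend on $(u,v)$, which enters only through $I$.

We also need rank one perturbations of $K$. For matrix functions $h,f$ on $I$, let $\tau[h,f]$ be the matrix with entries
$$\tau[h,f]_{\alpha\beta}=\det(1+K+f_{\cdot\beta}\otimes h_{\alpha\cdot})-\det(1+K),$$
where $f_{\cdot\beta}$ is a column of $f$ and $h_{\alpha\cdot}$ is a row of $h$. All determinants are defined by Fredholm's series.

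### 2.2 The metrics.

**Theorem 1.** *For all data, $\tau>0$ on $D$, and the solution of eqs.(2) on $D$ is*
$$e^{2\sigma}=e^{2\sigma^\circ}\,\tau,\qquad \rho\,g_{\alpha\beta}=k_{\alpha\beta}+4\,\frac{\tau[p,q]_{\alpha,\,n+\beta}}{\tau}, \tag{7}$$
*with the constant $k=(\rho g)^\circ(u_0,v_0)$. If the data for $g$ are arbitrary invertible complex matrices, a solution exists on $D$ if and only if $\tau$ has no zero in $D$, and it is again given by eq.(7).*

In four dimensions the kernel can be chosen scalar. For $n=2$ write
$$G_{\alpha\beta}dx^\alpha dx^\beta=\rho\Delta\,|dx^2-Z\,dx^1|^2,\qquad Z=N+i/\Delta .$$
The Kramer–Neugebauer dual solution [17,4] is defined by
$$\Delta^*=1/(\rho\Delta),\qquad \partial_\pm N^*=\pm\rho\Delta^2\partial_\pm N,\qquad e^{2\sigma^*}=\sqrt\rho\,\Delta\,e^{2\sigma}. \tag{8}$$
Put $\omega_\pm=i\Delta\,\partial_\pm Z$, and introduce the dual bases
$$\pi_+=\sqrt\Delta\begin{pmatrix}-Z\\1\end{pmatrix},\quad \pi_-=\overline{\pi_+},\qquad \ell_+=\tfrac i2\sqrt\Delta\,(1,\bar Z),\quad \ell_-=\overline{\ell_+}.$$
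Replace eq.(3) by
$$p=\pi_+,\ \ q=\tfrac12(a'\ell_+-\rho\bar\omega_+\ell_-)\ \ {\rm on}\ I_+;\qquad p=\pi_-,\ \ q=\tfrac12(\rho\,\omega_-\ell_+-b'\ell_-)\ \ {\rm on}\ I_-. \tag{9}$$
Call $\tau_c$ the complex determinant obtained from eqs.(4–6) with this choice. With $k^*=(Z^*)^\circ(u_0,v_0)$, define
$$\mathcal T=e^{\sigma^\circ}\tau_c,\qquad \mathcal T_W=-ie^{\sigma^\circ}\big(k^*\tau_c+4\tau_c[p,q]_{21}\big),$$
$$\begin{pmatrix}-i\mathcal T_W^*\\ \mathcal T^*\end{pmatrix}=\rho^{1/4}e^{\sigma^\circ}\Big(\tau_c\,p(e_+)-\tau_c[p,K(\cdot,e_+)]\Big). \tag{10}$$

**Theorem 2.** *For every four dimensional solution,*
$$e^{2\sigma}=|\mathcal T|^2,\qquad e^{2\sigma}G_{22}=\sqrt\rho\,|\mathcal T^*|^2,$$
$$e^{2\sigma}G_{12}=\sqrt\rho\ {\rm Im}\big(\mathcal T_W^*\,\overline{\mathcal T^*}\big),\qquad e^{2\sigma}G_{11}=\sqrt\rho\,|\mathcal T_W^*|^2. \tag{11}$$
*The dual metric is obtained by exchanging starred and unstarred quantities. Moreover $\mathcal T^*$ equals the determinant $\tau_c^*$ of the dual data, times a function of $u$ and a function of $v$.*

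Up to the sign convention for $G_{12}$, eqs.(11) are the formulas of ref.[4]. The functions $\mathcal T,\mathcal T_W,\mathcal T^*,\mathcal T^*_W$ take the place of the four vertex operator expectation values.

The last result describes the convergence for colliding waves. On each null side the data can be written $g=\mathcal V\,\mathcal V^T$ with $\mathcal V'=\varepsilon\,\mathcal V\mathcal P$, where $\mathcal P$ is symmetric and traceless and $\varepsilon=1$. We now let the amplitude $\varepsilon$ vary in $\mathbb C$, keeping $\rho$, $\mathcal P$ and $\mathcal V(0)$ fixed.

**Theorem 3.** *Consider problem (G).*

*(i) There is a number $\vartheta<1$, depending only on the ranges of $a$ and $b$, such that*
$$\tau=\det\big(1+\mathcal A_M(u)\,\mathcal B_M(v)\big)+O(\vartheta^M)$$
*uniformly on $D$. Each of the $2nM\times2nM$ matrices $\mathcal A_M$, $\mathcal B_M$ is built from one incoming wave.*

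*(ii) The functions $\tau$ and $\tau g$ are entire in $\varepsilon$ and bounded by $Ce^{C|\varepsilon|^2}$. The exponent $2$ cannot be lowered.*

In particular the weak field expansions of $\tau$ and $\tau g$ converge for waves of any strength.

The closest earlier construction for general data is that of ref.[8]. Its integral equations are built from solutions of the Lax equation along the two null sides, and it covers neither problem (C) nor a determinant for $\sigma$. The separated form in Theorem 3 is of Segal–Wilson type [18].

The proof has three steps:

1. We rewrite eqs.(2) as a commutator system, cf. Proposition 1.
2. We show that the resolvent of $K$ solves this system, cf. Propositions 2 and 3.
3. We identify the two solutions, cf. Proposition 4.

## 3. Equations of motion.

In Sections 3, 4 and 5.1 all quantities may be complex, provided $\rho$ does not vanish on $D$.

### 3.1 Reduced vacuum Einstein's equations.

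The remaining vacuum equations are the constraints
$$2\,\partial_\pm\sigma\,\partial_\pm\rho-\partial_\pm^2\rho=\tfrac14\rho\,{\rm tr}\,j_\pm^2 . \tag{12}$$
The first of eqs.(2) and the identity $\partial_-j_+-\partial_+j_-=[j_-,j_+]$ give
$$\partial_\mp(\rho\,{\rm tr}\,j_\pm^2)=-\partial_\pm\rho\ {\rm tr}(j_+j_-). \tag{13}$$
The two sides of eq.(12) therefore have the same $\partial_\mp$ derivative. So the metric (7) is Ricci flat as soon as the data satisfy the constraints. For $n=2$ the field $\hat\sigma$ of ref.[4] is given by $e^{2\sigma}=4a'b'e^{2\hat\sigma}$.

### 3.2 Alternative parametrization.

Consider a matrix field $J$ such that
$$J^2=1,\qquad \partial_+(\rho J\partial_-J)+\partial_-(\rho J\partial_+J)=0 . \tag{14}$$
The first of eqs.(2) takes this form with either of the choices
$$J=\begin{pmatrix}0&g\\g^{-1}&0\end{pmatrix}\qquad{\rm or,\ for}\ n=2,\qquad J=-i\,g\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \tag{15}$$
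Indeed $J\partial_\pm J$ equals ${\rm diag}(-j_\pm,\,g^{-1}\partial_\pm g)$ in the first case and $-j_\pm$ in the second. Put $\Pi_\pm=\frac12(1\pm J)$ and
$$U_\pm=\tfrac12\Pi_\pm\partial_\pm(\rho J)=\tfrac14\big[\partial_\pm(\rho J)\pm(\partial_\pm\rho+\rho J\partial_\pm J)\big]. \tag{16}$$
The next statement is Kinnersley's form of the equations, in its matrix version [19].

**Proposition 1.** *If $J$ solves eq.(14), then*
$$\rho\,\partial_-U_+=\rho\,\partial_+U_-=[U_-,U_+], \tag{17}$$
*and ${\rm tr}(U_+U_-)=\frac14\rho^2\,{\rm tr}(\Pi_+\partial_+J\,\partial_-J)$.*

*Proof.* The equality $\partial_-U_+=\partial_+U_-$ follows from the second expression in eq.(16). Let $A=\partial_+J$ and $B=\partial_-J$. Both anticommute with $J$. Since $2U_+=\Pi_+(a'+\rho A)$ and $2U_-=\Pi_-(\rho B-b')$, we have
$$4U_+U_-=\rho\,\Pi_+A(\rho B-b'),\qquad 4U_-U_+=\rho\,\Pi_-B(a'+\rho A).$$
The trace formula follows, because ${\rm tr}(\Pi_+A)=0$. Eq.(14) reads $2\rho\,\partial_+\partial_-J=-b'A-a'B-\rho J(AB+BA)$. Hence
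$$4\partial_-U_+=B(a'+\rho A)+\Pi_+(b'A-a'B-\rho AB-\rho BA)=\Pi_-B(a'+\rho A)-\Pi_+A(\rho B-b').$$
This is eq.(17). ∎

We denote by $H$ a potential such that $\partial_\pm H=U_\pm$.

## 4. Volterra operators and tau functions.

In this section $p$ and $q$ are arbitrary continuous matrix functions. We combine three known ideas: triangular models and operator identities [20], dressing by truncated integral operators [21], and the computation of a resolvent from a finite rank commutator [22]. Finite matrix identities of the same kind underlie the soliton formulas of ref.[5].

### 4.1 Construction of the kernel.

**Proposition 2.** *Eqs.(4,5) have unique solutions continuous on $D$. Let $\Lambda=\sup|c|/\inf_D|\rho|$. Then $X=\sum_{m\ge1}X_m$ and $Y=\sum_{m\ge1}Y_m$, with terms homogeneous of degree $m$ in $c$ and*
$$|X_m(s,t)|,\ |Y_m(t,s)|\le(4\Lambda)^m\frac{(s+t)^{m-1}}{(m-1)!}. \tag{18}$$

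*Proof.* Eq.(4) gives $\rho X_1=c$ and, for $m\ge2$,
$$\rho X_m=-\int^s c\,X_{m-1}-\int^tX_{m-1}\,c+\sum_{k+l=m-1}\iint_\Theta X_k\,c\,X_l .$$
Put $r=s+t$, and assume that $|X_k|\le\gamma_k\Lambda^kr^{k-1}/(k-1)!$ for $k<m$.

Each simple integral turns $r^{m-2}/(m-2)!$ into at most $r^{m-1}/(m-1)!$. In the variables $x=s+t'$ and $y=s'+t$, the triangle $\Theta$ becomes $x,y\ge0$, $x+y<r$. Thus
$$\iint_\Theta\frac{x^{k-1}}{(k-1)!}\frac{y^{l-1}}{(l-1)!}\,dx\,dy=\frac{r^{m-1}}{(m-1)!}.$$
The bound therefore propagates, with $\gamma_1=1$ and $\gamma_m=2\gamma_{m-1}+\sum_{k+l=m-1}\gamma_k\gamma_l$, where $k,l\ge1$. These are the Catalan numbers, so $\gamma_m\le4^m$. The series converges absolutely and uniformly and solves eq.(4).

For uniqueness, let $\delta(r)$ be the supremum on $s+t\le r$ of the difference of two solutions. Then $\delta(r)\le C\int_0^r\delta$, so $\delta=0$. Eq.(5) is treated in the same way. ∎

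The value of $K$ at $(s,t)$ involves only the data in the past of that point. In (C), the points $s<-v$ and $t<-u$ give vanishing rows and columns of $K$ on $I$. So $\tau(u,v)$ does not depend on the choice of $(u_1,v_1)$.

### 4.2 The resolvent.

The operators $X$ and $Y$ are Hilbert–Schmidt, and by the Cauchy–Binet formula eq.(6) is the trace class determinant $\det(1-XY)$. Hence $\tau$ is continuous, and $1+K$ is invertible on $L^2(I)$ exactly when $\tau\ne0$. See ref.[23] for the standard properties of determinants.

Regard $K$ as an operator on the largest set $I(u_1,v_1)$, and let $\chi$ be the indicator function of $I(u,v)$. Where $\tau\ne0$, put $\mathcal G=\chi(1+\chi K\chi)^{-1}\chi$ and
$$R=K-K\mathcal GK,\qquad P=p-p\,\mathcal GK,\qquad Q=q-K\mathcal Gq,\qquad \mathcal H=p\,\mathcal Gq .$$
Products include integration, so $R$ is a kernel, $P$ and $Q$ are functions, and $\mathcal H$ is a matrix. On $I$ we have $(1+K)^{-1}=1-R$. The rank one determinant formula gives
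$$\tau[h,f]=\tau\cdot h\,\mathcal Gf . \tag{19}$$
Write $P_\pm=P(e_\pm)$, $Q_\pm=Q(e_\pm)$ and $\hat U_\pm=P_\pm Q_\pm$.

**Proposition 3.** *Wherever $\tau\ne0$, the matrices $\hat U_\pm$ solve eq.(17), and*
$$\partial_\pm\mathcal H=\hat U_\pm,\qquad \rho\,\partial_-P_+=\hat U_-P_+,\qquad \rho^2\,\partial_-\partial_+\log\tau={\rm tr}(\hat U_+\hat U_-). \tag{20}$$

*Proof.* We first vary the endpoints. Let a tilde refer to a second point $(\tilde u,\tilde v)$. From $\mathcal G=(1-\mathcal GK)\chi$ and $\tilde{\mathcal G}=\tilde\chi(1-K\tilde{\mathcal G})$ we get
$$\tilde{\mathcal G}-\mathcal G=(1-\mathcal GK)(\tilde\chi-\chi)(1-K\tilde{\mathcal G}).$$
With $\delta\chi=\tilde\chi-\chi$, this gives
$$\tilde R-R=-R\,\delta\chi\,\tilde R,\quad \tilde P-P=-P\,\delta\chi\,\tilde R,\quad \tilde Q-Q=-R\,\delta\chi\,\tilde Q,\quad \tilde{\mathcal H}-\mathcal H=P\,\delta\chi\,\tilde Q .$$

The rows and columns of $K$ depend continuously on their label in $L^2$. Hence $R-K$, $P$ and $Q$ are continuous in all their variables, including $(u,v)$. Since $X$ and $Y$ are continuous on $D$, we may let the two points merge. We obtain $\partial_\pm\mathcal H=\hat U_\pm$ and
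$$\partial_\mp P_\pm=-P_\mp R(e_\mp,e_\pm),\qquad \partial_\mp Q_\pm=-R(e_\pm,e_\mp)Q_\mp, \tag{21}$$
$$\partial_-R(e_+,e_+)=-R(e_+,e_-)R(e_-,e_+). \tag{22}$$
On $L^2(I_-)$ the operator $YX=\int^uY(\cdot,s)X(s,\cdot)\,ds$ is differentiable in $u$ in trace norm. Therefore
$$\partial_+\log\tau=-{\rm tr}\big[X(u,\cdot)(1-YX)^{-1}Y(\cdot,u)\big]={\rm tr}\,R(e_+,e_+). \tag{23}$$

Next we compute $R(e_\pm,e_\mp)$. By the remark following Proposition 2 we may take $(u_1,v_1)=(u,v)$. Let $\lambda$ be multiplication by $a$ on $I_+$ and by $-b$ on $I_-$, so that $\lambda(s)-\lambda(t)=\rho(s,t)$. Split the operator $\mathcal C$ with kernel $c$ into four parts:

- $\mathcal C_>$ and $\mathcal C_<$ keep the pairs in one interval, with $\xi>\eta$ and $\xi<\eta$ respectively;
- $\mathcal C_D$ and $\mathcal C_0$ keep the pairs in different intervals, with $(s,t)\in D$ and $(s,t)\notin D$ respectively.

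Eqs.(4,5) then read
$$[\lambda,K]+\mathcal C_>K+K\mathcal C_<-K\mathcal C_0K=\mathcal C_D .$$
This holds on all of $I\times I$, because every term is off-diagonal and vanishes for $(s,t)\notin D$. Put $L=\mathcal C_>+\mathcal C_0$ and $L'=\mathcal C_0K-\mathcal C_<$. The equation becomes
$$(\lambda+L)(1+K)-(1+K)(\lambda+L')=\mathcal C . \tag{24}$$
Multiplying by $1-R$ on both sides gives, almost everywhere,
$$\big(\lambda(\xi)-\lambda(\eta)\big)R(\xi,\eta)+(L-L'-RL+L'R)(\xi,\eta)=Q(\xi)P(\eta). \tag{25}$$

Let $(u,v)\notin\Gamma$, and take $(\xi,\eta)=(s,t)$ close to $(u,v)$. Then $L(s,t)=L'(s,t)=0$. The column $L(\cdot,t)$ is supported in $(t,v]\subset I_-$ and, in (C), in $[-v,-t)\subset I_+$. The row $L'(s,\cdot)$ is supported in $(s,u]$, since $(\mathcal C_0K)(s,s')\neq0$ requires $s+t'<0\le s'+t'$ for some $t'$.

All these kernels are bounded, so $(RL)(s,t)$ and $(L'R)(s,t)$ tend to zero as $(s,t)\to(u,v)$. The same argument applies with $I_+$ and $I_-$ exchanged. By continuity, also up to $\Gamma$, eq.(25) yields
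$$R(e_\pm,e_\mp)=\pm\rho^{-1}Q_\pm P_\mp . \tag{26}$$

Eqs.(21) now read $\rho\,\partial_\mp P_\pm=\pm\hat U_\mp P_\pm$ and $\rho\,\partial_\mp Q_\pm=\mp Q_\pm\hat U_\mp$, which imply eq.(17). Eqs.(22,23,26) give the formula for $\log\tau$. ∎

## 5. Computation of the metric coefficients.

### 5.1 Identification of the solution.

Let $D_r$ be the part of $D$ where $u+v\le r$.

**Proposition 4.** *Let $J$ solve eq.(14) on $D_r$. Let $p,q$ be continuous and such that $pq=U_\pm$ at the points of $\Gamma$ labelled by $I_\pm$. Then $\tau$ has no zero in $D_r$, one has $\hat U_\pm=U_\pm$, and*
$$\log\tau=\tfrac14\iint_{D(u,v)}{\rm tr}(\Pi_+\partial_+J\,\partial_-J),\qquad H=H^\circ(u_0,v_0)+\frac{\tau[p,q]}{\tau}. \tag{27}$$

*Proof.* For $(u,v)\in\Gamma$ the kernel $K$ vanishes almost everywhere on $I\times I$. Thus on $\Gamma$,
$$\tau=1,\qquad \mathcal H=\int_Ipq=H-H^\circ(u_0,v_0).$$
If $(u,v)$ is the point of $\Gamma$ labelled by $e_+$, the row and column of $K$ at $e_+$ also vanish almost everywhere on $I$. There $\hat U_+=U_+$ and $\partial_+\log\tau=0$. Likewise $\hat U_-=U_-$ at the point labelled by $e_-$.

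Suppose that $\tau$ has no zero in $D_{r'}$, with $r'\le r$. Then $U_\pm$ and $\hat U_\pm$ solve eq.(17) there with the same initial values. Integration along the characteristics and Gronwall's lemma show that they coincide. Eqs.(27) then follow on $D_{r'}$ from Propositions 1 and 3 and eq.(19).

If $\tau$ had zeros in $D_r$, choose one for which $u+v=r_*$ is minimal. Then $r_*>0$. By eq.(27), $\log\tau$ is bounded on $u+v<r_*$. This contradicts the continuity of $\tau$. ∎

*Proof of Theorem 1.* Take the first choice in eq.(15). Then $1\pm J=\begin{pmatrix}g\\ \pm1\end{pmatrix}(g^{-1},\pm1)$, so the matrices (3) factorize $U_\pm$.

The matrix $\partial_+J\,\partial_-J$ is block diagonal with trace $-2\,{\rm tr}(j_+j_-)$. Hence the first of eqs.(27) gives $\log\tau=2(\sigma-\sigma^\circ)$. Since $J\partial_\pm J$ is block diagonal, eq.(16) allows us to take $\rho g$ and $\rho g^{-1}$ as the off-diagonal blocks of $4H$. This proves eq.(7), and $\tau\ne0$, on any $D_r$ where the solution exists. For positive definite data it exists on all of $D$, cf. Appendix A.

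For general data, suppose that $\tau$ has no zero in $D$. Then $\mathcal H$ and $\hat U_\pm$ are bounded on $D$. Their off-diagonal blocks bound $g$, $g^{-1}$ and $\partial_\pm g$ wherever the solution exists. By the continuation criterion of Appendix A, it exists on $D$. ∎

### 5.2 Dualisation.

*Proof of Theorem 2.* The second choice in eq.(15) is $J=\pi_+\ell_+-\pi_-\ell_-$. We have $\omega_\pm=\partial_\pm\log\Delta+i\Delta\partial_\pm N$, and differentiation gives
$$\partial_\pm\pi_+=-\tfrac i2({\rm Im}\,\omega_\pm)\,\pi_++\tfrac12\omega_\pm\pi_-,\qquad \partial_\pm J=\omega_\pm\pi_-\ell_+-\bar\omega_\pm\pi_+\ell_- . \tag{28}$$
So the matrices (9) factorize $U_\pm$, and Proposition 4 gives
$$\log\tau_c=-\tfrac14\iint_{D(u,v)}\bar\omega_+\omega_- . \tag{29}$$
Since ${\rm tr}(j_+j_-)=2\,{\rm Re}(\bar\omega_+\omega_-)$, we obtain $|\mathcal T|=e^\sigma$.

By eq.(8),
$$4(U_+)_{21}=i\Delta(a'+\rho\bar\omega_+)=\partial_+Z^*,\qquad 4(U_-)_{21}=i\Delta(b'+\rho\,\omega_-)=\partial_-Z^*.$$
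The second of eqs.(27) therefore gives $\mathcal T_W=-iZ^*\mathcal T$.

By eq.(19), the bracket in eq.(10) is $\tau_cP_+$. The vector $P_+$ solves $\rho\,\partial_-P_+=U_-P_+$ with initial value $\pi_+$, and $U_-\pi_+=\frac12\rho\,\omega_-\pi_-$. Comparing with eq.(28), we find
$$P_+=e^{i\theta}\pi_+,\qquad \theta\ {\rm real},\qquad \partial_-\theta=\tfrac12{\rm Im}\,\omega_- .$$
Thus $\mathcal T^*=\rho^{1/4}\sqrt\Delta\,e^{i\theta}\,\mathcal T$ and $\mathcal T^*_W=-iZ\mathcal T^*$. Now $G_{22}=\rho\Delta$, $G_{12}=-NG_{22}$ and $G_{11}=|Z|^2G_{22}$. Together with eq.(8), these relations give eqs.(11) and their duals.

For the last assertion put $d_\pm=\partial_\pm\log\rho$. The first of eqs.(2) is the Ernst equation
$$2\,\partial_+\omega_-=(\bar\omega_+-\omega_+)\omega_--d_+\omega_--d_-\omega_+ .$$
Since $\partial_-\log(\sqrt\Delta\,e^{i\theta})=\frac12\omega_-$, we get
$$-4\,\partial_+\partial_-\log\mathcal T^*=d_+d_-+\bar\omega_+\omega_--2\,\partial_+\omega_-=(\omega_++d_+)(\omega_-+d_-).$$
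Eq.(8) gives $\omega_+^*=-\bar\omega_+-d_+$ and $\omega_-^*=-\omega_--d_-$. The right hand side is therefore $\overline{\omega^*_+}\,\omega_-^*$. By eq.(29) for the dual solution, $\partial_+\partial_-\log(\mathcal T^*/\tau_c^*)=0$. ∎

### 5.3 Separation of the two waves.

*Proof of Theorem 3.* (i) Since $\rho>0$ on the rectangle, the ranges of $a$ and $-b$ are disjoint compact intervals. Choose an annulus $R_1\le|w-w_0|\le R_2$ which has the first range in its hole and the second outside. Put $\vartheta=R_1/R_2<1$.

On each of the intervals $I_\pm$, solve
$$\partial_\xi\Psi=\frac{pq}{w-\lambda}\Psi,\qquad\Psi(0,w)=1,\qquad{\rm and\ put}\qquad f=\frac{q\,\Psi}{w-\lambda},\quad h=\frac{\Psi^{-1}p}{w-\lambda}.$$
Since $\int_0^\xi pf=\Psi-1$ and $\int_0^\xi hq=1-\Psi^{-1}$, we have
$$(\lambda+\mathcal C_>)f=wf-q,\qquad h\,(\lambda-\mathcal C_<)=wh-p .$$
So the linear map $K\mapsto[\lambda,K]+\mathcal C_>K+K\mathcal C_<$ sends the kernel $f(\xi)h(\eta)$ to $f(\xi)p(\eta)-q(\xi)h(\eta)$.

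On $I_-$ the functions $f,h$ are holomorphic for $|w-w_0|\le R_2$. On $I_+$ they are holomorphic for $|w-w_0|\ge R_1$ and behave as $q/w$ and $p/w$ at infinity. Integrating around the annulus and using the uniqueness in Proposition 2, we find
$$X=\oint\frac{dw}{2\pi i}f(s)h(t)=\sum_{k\ge0}f_k(s)h_k(t),\qquad Y=-\oint\frac{dw}{2\pi i}f(t)h(s)=-\sum_{k\ge0}f_k(t)h_k(s). \tag{30}$$
Here $f_k,h_k$ are the coefficients of $(w-w_0)^{-k-1}$ on $I_+$ and of $(w-w_0)^k$ on $I_-$.

By Cauchy's estimates the $k$-th terms are $O(\vartheta^k)$. Keeping only $k<M$ changes $XY$ by $O(\vartheta^M)$ in trace norm, and hence changes $\tau$ by $O(\vartheta^M)$. The truncated determinant is $\det(1+\mathcal A_M\mathcal B_M)$, with the $2n\times2n$ blocks
$$\mathcal A_{kl}=\int_0^uh_kf_l\,ds,\qquad \mathcal B_{kl}=\int_0^vh_kf_l\,dt,\qquad 0\le k,l<M .$$

(ii) The matrices $p,q$ are entire in $\varepsilon$. By eq.(18) and Hadamard's inequality, so are $\tau$ and $\tau[p,q]$.

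Let $F={\rm diag}(\mathcal V,(\mathcal V^T)^{-1})$. Then $F^{-1}JF$ is constant, $F^{-1}F'$ is linear in $\varepsilon$, and $F^{-1}U_\pm F$ is affine in $\varepsilon$. Thus $F$ and $F^{-1}\Psi$ solve linear equations with coefficients $O(1+|\varepsilon|)$ for $w$ in the annulus. Consequently the $k$-th terms in eq.(30), which have rank at most $2n$, are bounded by $Ce^{C|\varepsilon|}\vartheta^k$.

The determinant of $1+A$ is bounded by $\prod(1+s_k)$, where $s_k$ are the singular values of $A$. For $K$ and for its rank one perturbations this gives
$$\log|\det|\le C(1+|\varepsilon|)+4n\sum_{k\ge0}\log\big(1+Ce^{C|\varepsilon|}\vartheta^k\big)\le C'(1+|\varepsilon|^2).$$
By eq.(7) the stated bound holds for $\tau g$ as well.

For diagonal data with $\mathcal V(0)=1$, the field $\log g$ solves a linear equation and is proportional to $\varepsilon$. Then $\log\tau$ is proportional to $\varepsilon^2$, with a coefficient which is non-zero for the Kasner metrics below. So the exponent is sharp. ∎

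## 6. A few examples.

### 6.1 Diagonal solutions.

The Kasner metrics allow a direct check of the kernel equations. Take $n=2$, $N=0$, $\rho=1-u-v$, $\Delta=\rho^\kappa$ and $\sigma=\frac14\kappa^2\log\rho$.

Consider problem (G) with $\kappa=2$. With $\mu=1-s$ and $\nu=1-t$, eq.(9) gives
$$p(s)=\begin{pmatrix}-i/\mu\\ \mu\end{pmatrix},\quad p(t)=\begin{pmatrix}i/\nu\\ \nu\end{pmatrix},\quad 4q(s)=(-3i\mu,\ 1/\mu),\quad 4q(t)=(-3i\nu,\ -1/\nu).$$
Substitution in eqs.(4,5) shows that $X=Y=1/(\mu\nu)$. These kernels have rank one, and
$$\tau_c=1-\frac{uv}{(1-u)(1-v)}=e^{\sigma-\sigma^\circ}.$$

Now consider problem (C) with any $\kappa$. Here $c(t,t')=-c(s,s')=\frac12$ and $c(s,t)=-c(t,s)=\frac\kappa2$. The kernels $X=Y$ depend only on $r=s+t$, and
$$(1-r)X(r)+\frac\kappa2\iint_{x,y\ge0,\ x+y<r}X(x)X(y)\,dx\,dy=\frac\kappa2 .$$
Thus $X=\frac\kappa2\big[1+r+(1-\frac18\kappa^2)r^2+\cdots\big]$. At $u+v=r$ we find, up to $O(r^5)$,
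$${\rm tr}\,XY=\frac{\kappa^2}4\Big(\frac{r^2}2+\frac{r^3}3+\frac{r^4}4\Big)-\frac{\kappa^4r^4}{192},\qquad {\rm tr}\,(XY)^2=\frac{\kappa^4r^4}{96}.$$
The terms in $\kappa^4$ cancel in $\log\tau_c=-{\rm tr}\,XY-\frac12{\rm tr}(XY)^2-\cdots$. What remains is the expansion of $\sigma-\sigma^\circ=\frac14\kappa^2[r+\log(1-r)]$, as it should be.

### 6.2 Non-diagonal solutions.

For two colliding plane waves of arbitrary profiles and polarizations, the interaction region is $u,v\ge0$, $\rho>0$. Problem (G) covers all of it. We never divide by $a'$ or $b'$, so wave fronts at $u=0$ and $v=0$, including impulsive ones, need no special treatment. The solutions of ref.[4] correspond to particular data.

For a Gowdy space-time on a torus, take periodic Cauchy data at $\rho=\rho_0$. Problem (C) with $\rho=\rho_0-u-v$ and with $\rho=\rho_0+u+v$ gives the metric for all $0<\rho<\infty$.

Einstein–Maxwell theory and the bosonic sectors of the usual supergravities reduce to eqs.(2) with $g$ in another irreducible symmetric space of non-compact type. Such a space embeds totally geodesically in some $SL(n,\mathbb R)/SO(n)$. Theorem 1 then applies, with $\tau$ in the conformal factor raised to a constant power fixed by the normalization of the trace.

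### 6.3 Analytic continuation.

Stationary axisymmetric metrics are obtained by taking $u=\rho-\rho_0+iz$, $v=\bar u$ and $\det g=-1$, and reversing the sign of $du\,dv$ in eq.(1). Ref.[4] leaves the reality conditions of its solutions open. In terms of characteristic data they take a simple form, analogous to the Weierstrass representation of harmonic maps [24].

Let $\mathcal O$ be a convex open neighbourhood of $0$ in ${\rm Re}\,u>-\rho_0$. Let $\gamma$ be a symmetric matrix, holomorphic on $\mathcal O$, with $\det\gamma=-1$ and with $\gamma(0)$ real and Lorentzian. Take
$$g(u,0)=\gamma(u),\qquad g(0,v)=\overline{\gamma(\bar v)},$$
and determine $\sigma$ on these two sides from eq.(12), with $\sigma(0,0)$ real.

The function $\rho=\rho_0+\frac12(u+v)$ has no zero for $u,\bar v\in\mathcal O$. With integration along straight segments, Proposition 2 shows that all determinants are holomorphic there. Near the origin, Picard iteration gives a unique holomorphic solution of eqs.(2). Theorem 1, applied on products of segments, identifies it with eq.(7). By analytic continuation, eq.(7) is a solution wherever $\tau\neq0$.

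Uniqueness gives $\overline{g(\bar v,\bar u)}=g(u,v)$, and similarly for $e^{2\sigma}$. The metric is therefore real on $v=\bar u$, and Lorentzian on the component of $\{\tau\ne0\}$ containing the origin. Conversely, smooth solutions of the elliptic equations are real analytic. Each of them thus arises locally in this way, with $\gamma=g(\cdot,0)$.

## Appendix A: Existence of the solution.

The first of eqs.(2) is the semilinear wave equation
$$2\,\partial_+\partial_-g=\partial_+g\,g^{-1}\partial_-g+\partial_-g\,g^{-1}\partial_+g-\rho^{-1}(a'\partial_-g+b'\partial_+g).$$
Picard iteration along the characteristics gives a unique solution on $D_r$ for small $r$. The step size depends only on bounds for $g$, $g^{-1}$ and $\partial_\pm g$, so the solution continues as long as these stay bounded.

The equation is invariant under transposition, and $\log\det g$ obeys a linear homogeneous equation. Data which are positive definite with determinant one therefore remain so. For such data we use the light cone estimate of ref.[16].

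Put $E_\pm=\rho\,{\rm tr}\,j_\pm^2\ge0$. By eq.(13) and the Cauchy–Schwarz inequality, $|\partial_\mp E_\pm|\le C(E_++E_-)$ on $D$. Gronwall's lemma then bounds $E_\pm$. Now ${\rm tr}\,j_\pm^2$ is the squared speed of $g$ along a characteristic in the complete Riemannian manifold $SL(n,\mathbb R)/SO(n)$. So $g$ stays in a compact set and $\partial_\pm g$ stay bounded. The solution exists on all of $D$, and $\sigma$ follows from the second of eqs.(2).

## References.

[1] R. Geroch, J. Math. Phys. 13 (1972) 394.

[2] V. Belinskii and V. Zakharov, Sov. Phys. JETP 48 (1978) 985; D. Maison, Phys. Rev. Lett. 41 (1978) 521.

[3] D. Bernard and B. Julia, *Twisted self-duality of dimensionally reduced gravity and vertex operators*, hep-th/9712254.

[4] D. Bernard and N. Regnault, *Vertex operator solutions of 2d dimensionally reduced gravity*, solv-int/9902017.

[5] A. Dimakis and F. Müller-Hoissen, SIGMA 9 (2013) 009; A. Sakhnovich, arXiv:2003.13024.

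[6] S. Aksteiner, *Pure spinor factorization of Belinski–Zakharov solitons and regular gravitational instantons*, arXiv:2611.03750.

[7] I. Hauser and F. J. Ernst, J. Math. Phys. 31 (1990) 871; *Proof of a generalized Geroch conjecture for the hyperbolic Ernst equation*, gr-qc/0002049.

[8] G. A. Alekseev, gr-qc/0105111; G. A. Alekseev and J. B. Griffiths, gr-qc/0105029 and gr-qc/0410047.

[9] J. Lenells and J. Mauersberger, *The hyperbolic Ernst equation in a triangular domain*, arXiv:1808.08365.

[10] I. M. Krichever, Dokl. Akad. Nauk SSSR 253 (1980) 288.

[11] N. M. J. Woodhouse, Class. Quantum Grav. 6 (1989) 933.

[12] P. Breitenlohner and D. Maison, Ann. Inst. H. Poincaré A46 (1987) 215; L. J. Mason, M. A. Singer and N. M. J. Woodhouse, math-ph/0105038.

[13] D. Korotkin and H. Nicolai, Phys. Rev. Lett. 74 (1995) 1272.

[14] D. Korotkin and H. Samtleben, *Integrability and Einstein's equations*, arXiv:2311.07900.

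[15] M. Niedermaier and M. Sedighi Jafari, *Dirac observables for Gowdy cosmologies regular at the Big Bang*, arXiv:2602.03663.

[16] V. Moncrief, Ann. Phys. 132 (1981) 87.

[17] D. Kramer and G. Neugebauer, Commun. Math. Phys. 10 (1968) 132.

[18] G. Segal and G. Wilson, Publ. Math. IHES 61 (1985) 5; M. Cafasso, P. Gavrylenko and O. Lisovyy, *Tau functions as Widom constants*, arXiv:1712.08546.

[19] W. Kinnersley, J. Math. Phys. 18 (1977) 1529; G. A. Alekseev, Theor. Math. Phys. 144 (2005) 1065.

[20] M. S. Brodskii, *Triangular and Jordan Representations of Linear Operators*, AMS (1971); L. A. Sakhnovich, *Spectral Theory of Canonical Differential Systems. Method of Operator Identities*, Birkhäuser (1999).

[21] V. E. Zakharov and A. B. Shabat, Funct. Anal. Appl. 8 (1974) 226.

[22] A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov, Int. J. Mod. Phys. B4 (1990) 1003.

[23] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS (2005).

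[24] J. Dorfmeister, F. Pedit and H. Wu, Comm. Anal. Geom. 6 (1998) 633.
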